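\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand\0{{\mathbf{0}}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Volumes of mildly singular toric Fano varieties]{Growth of anti-canonical volumes of toric Fano varieties with large minimal log discrepancies}
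\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\epsilon\leq1$, the logarithm of the largest anti-canonical volume of a $d$-dimensional $\epsilon$-lc toric Fano variety grows like $2^d$. We study the range $\epsilon>1$, where the bound on log discrepancies is imposed over the singular locus. We show that the base $2$ drops to at most the golden ratio as soon as $\epsilon>1$. This applies to Gorenstein terminal toric Fano varieties of any Picard number. On the other hand, we construct weighted projective spaces which show that the volume remains doubly exponential for every $\epsilon$. The two bounds agree asymptotically: the base is $1+\frac{\log\epsilon-\log\log\epsilon+O(1)}{2\epsilon}$ as $\epsilon\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Growth of anti-canonical volumes of Fano varieties}
We work over the complex numbers. By \cite{Bir21}, and by \cite{BB92} in the toric case, the anti-canonical volume of a Fano variety is bounded in terms of its dimension and its singularities. We are interested in how the best bound depends on these two data.

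For $\epsilon$-lc singularities with $\epsilon\leq 1$, much is known. Set $u_{1,q}=q$ and $u_{i+1,q}=u_{i,q}(u_{i,q}+1)$. A $\frac1q$-lc toric Fano variety $X$ of dimension $d\geq3$ satisfies the sharp inequality
\begin{equation}\label{sylvester}
\Vol(-K_X)\leq \frac{2u_{d,q}^2}{q^{d+1}}.
\end{equation}
This is the main theorem of Zou \cite{Zou24}, which builds on the case $q=1$ treated in \cite{AKN15, BKN22}. Bie, Du and Yu \cite{BDY26} proved that the resulting order $\epsilon^{-(2^d-d-1)}$ is also correct without the toric hypothesis. The logarithm of the bound \eqref{sylvester} grows like $2^d$. Passing to terminal singularities does not change this rate, by the examples of Kasprzyk \cite[Lemma~3.7]{Kas13}. At the other extreme, for smooth toric Fano varieties the logarithm of the volume is at most polynomial in $d$ (see \cite{Deb03}).

This paper concerns the range between these two extremes. Given $\epsilon>0$, we call a Fano variety $X$ {\it $\epsilon$-mild} if every prime divisor over $X$ whose center lies in the singular locus has log discrepancy at least $\epsilon$. For $\epsilon\leq1$ this means that $X$ is $\epsilon$-lc. For $1<\epsilon\leq2$ it means that every exceptional divisor has discrepancy at least $\epsilon-1$. In particular, Gorenstein terminal Fano varieties are $2$-mild.

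Let $V(d,\epsilon)$ be the supremum of $\Vol(-K_X)$ over all $d$-dimensional $\epsilon$-mild toric Fano varieties, and set
$$\underline g(\epsilon):=\liminf_{d\to\infty}\big(\log V(d,\epsilon)\big)^{1/d},\qquad \overline g(\epsilon):=\limsup_{d\to\infty}\big(\log V(d,\epsilon)\big)^{1/d}.$$
Both numbers equal $2$ when $\epsilon\leq1$. For a positive integer $p$, let $\lambda_p$ be the unique real number larger than $1$ with
$$\lambda_p^{\,p}=\lambda_p^{\,p-1}+1.$$
Thus $\lambda_1=2$, $\lambda_2=\frac{1+\sqrt5}{2}=1.6180\ldots$ and $\lambda_3=1.4655\ldots$.

\begin{thm}\label{main thm}
Fix a real number $\epsilon>1$ and let $k=\lceil\epsilon\rceil$.
\begin{enumerate}
\item[(a)] We have $1<\lambda_{2k-1}\leq\underline g(\epsilon)\leq\overline g(\epsilon)\leq\lambda_k<2$.
\item[(b)] If $k$ is sufficiently large, then
$$\frac{\log k-\log\log k}{2k}\leq\log\underline g(\epsilon)\leq\log\overline g(\epsilon)\leq\frac{\log k-\log\log k+11}{2k}.$$
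\end{enumerate}
\end{thm}

So the growth rate jumps at $\epsilon=1$, but no fixed lower bound on log discrepancies removes the double exponential. The upper bounds are explicit in every dimension. For instance, we obtain the following.

\begin{cor}\label{gorenstein}
Let $X$ be a $d$-dimensional Gorenstein terminal toric Fano variety. Then
$$\log_2\Vol(-K_X)\leq 8d^2\Big(\frac{1+\sqrt5}{2}\Big)^{d}.$$
\end{cor}

To our knowledge, no bound with a base smaller than $2$ was available here for arbitrary Picard number. Guided by the classification in \cite{Kas13}, Wang \cite[Section~4]{Wan23} constructed Gorenstein terminal weighted projective spaces whose volumes have logarithm of order $2^{d/2}$, and conjectured that they are extremal in odd dimensions. Since $\lambda_3>\sqrt2$, Theorem~\ref{main thm} shows that a bound of this order cannot follow from the inequality on discrepancies alone.

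Theorem~\ref{main thm} leaves two questions open. It does not give the exact growth rate for any single $\epsilon>1$, and its upper bounds are proved only for toric varieties.

\subsection{Upper bounds for volumes and dual volumes of lattice polytopes}
The upper bounds use only one consequence of mildness. From now on, for $\epsilon>1$ we write
$$k:=\lceil\epsilon\rceil\geq2,\qquad \eta:=\epsilon-k+1\in(0,1].$$
We say that a lattice polytope $P\subset\bR^d$ with $\0\in\inte(P)$ is {\it $\epsilon$-sparse} if $\inte(\epsilon P)$ does not contain $3k+1$ collinear lattice points. The polytope of an $\epsilon$-mild toric Fano variety has this property (Lemma~\ref{mild is sparse}).

\begin{thm}\label{polytope thm}
Fix $\epsilon>1$ and let $P$ be a $d$-dimensional $\epsilon$-sparse lattice polytope.
\begin{enumerate}
\item[(a)] Both $\log\Vol(P)$ and $\log\Vol(P^*)$ are at most $2d^2\lambda_k^d\log(8k/\eta)$.
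\item[(b)] If $k$ is larger than an absolute constant, then both are at most $2d^2\mu_k^d\log(2^{13}k^7/\eta)$, where
$$\mu_k:=\exp\Big(\frac{\log k-\log\log k+11}{2k}\Big).$$
\end{enumerate}
\end{thm}

\subsection{Mild lattice simplices of large volume}
The lower bounds already occur in Picard number one.

\begin{thm}\label{simplex thm}
Fix an integer $k\geq2$. There is a constant $C_k$ such that for every sufficiently large $d$ there exists a $k$-mild weighted projective space $X$ of dimension $d$ whose Fano simplex $S$ satisfies
$$\log\Vol(-K_X)\geq\log\Vol(S)\geq\lambda_{2k-1}^{\,d-C_k\sqrt d\log d}.$$
\end{thm}

The weights of the extremal varieties for \eqref{sylvester} are essentially the first differences of the sequence $1/u_{i,q}$. Ours are the differences of order $2k-1$ of a sequence $1/N_i$ which obeys the delayed recursion $N_{i+2k-1}=N_iN_{i+2k-2}$, together with $o(d)$ auxiliary weights.

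\subsection{Organization of this paper}
Section~2 translates mildness into the language of polytopes and reduces the volume bounds to a bound for barycentric coordinates. Section~3 proves two Product-Sum inequalities with a delay (Theorems~\ref{PS1} and~\ref{PS2}), from which Section~4 deduces Theorem~\ref{polytope thm}. Section~5 contains the construction for Theorem~\ref{simplex thm}. Theorem~\ref{main thm} and Corollary~\ref{gorenstein} are proved in Section~6.

\section{Preliminaries}

\subsection{Geometry of numbers}
We write $\{x\}\in[0,1)$ for the fractional part of $x\in\bR$. Empty sums are $0$ and empty products are $1$. For a polytope $P\subset\bR^d$ with $\0\in\inte(P)$, we denote its Euclidean volume by $\vol(P)$, and set $\Vol(P):=d!\vol(P)$,
\begin{align*}
P^*&:=\{m\in\bR^d\mid\langle m,v\rangle\geq-1\text{ for all }v\in P\},\\
A_P(v)&:=\min\{t\geq0\mid v\in tP\}.
\end{align*}
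The function $A_P$ is convex and positively homogeneous, and $\inte(\epsilon P)=\{A_P<\epsilon\}$.

The following classical results can be found in \cite{GL87}.

\begin{thm}\label{minkowski}
Let $\Lambda\subset\bR^j$ be a lattice of full rank and $K\subset\bR^j$ a compact convex set.
\begin{enumerate}
\item[(a)] {\rm(Minkowski)} If $K=-K$ and $\vol(K)\geq2^j\det\Lambda$, then $K$ contains a nonzero point of $\Lambda$. If the inequality is strict, then so does $\inte(K)$.
\item[(b)] {\rm(Blichfeldt)} Some translate of $K$ contains at least $\vol(K)/\det\Lambda$ points of $\Lambda$.
\end{enumerate}
\end{thm}

The next lemma is the usual reduction to simplices through the coefficient of asymmetry (cf. \cite[Section~7]{AKN15}).

\begin{lem}\label{reduction}
Let $P\subset\bR^d$ be $\epsilon$-sparse, where $\epsilon>1$. Then there are affinely independent vertices $v_1,\dots,v_n$ of $P$ and numbers $\beta_1\geq\dots\geq\beta_n>0$ such that $\sum\beta_i=1$, $\sum\beta_iv_i=\0$ and
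$$\max\{\Vol(P),\Vol(P^*)\}\leq d!\,(12/\beta_n)^d.$$
\end{lem}

\begin{proof}
Choose a vertex $v$ which maximizes $a:=A_P(-v)$. Then $-P\subset aP$, and so $a\geq1$. The boundary point $-v/a$ is a convex combination, with positive coefficients, of affinely independent vertices of a facet. The affine hull of this facet does not contain $v$. Together with $v$, these vertices therefore span a simplex with $\0$ in its relative interior. The barycentric coordinate of $\0$ at $v$ is $\frac1{1+a}$. Hence the smallest coordinate $\beta_n$ satisfies $a\leq1/\beta_n$.

There is no nonzero lattice point $u$ in $\inte(\frac16P)$. Otherwise $A_P(cu)\leq k/2\leq k-1<\epsilon$ for $c=0,\dots,3k$. There is none in $\inte(P^*)$ either, since such a point would be nonnegative on all vertices of $P$. As $\frac1aP\subset P\cap(-P)$ and $\frac1aP^*\subset P^*\cap(-P^*)$, Theorem~\ref{minkowski}(a) gives $\vol(P)\leq(12a)^d$ and $\vol(P^*)\leq(2a)^d$.
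\end{proof}

\subsection{Mild toric Fano varieties}
Our reference for toric geometry is \cite{CLS11}. A {\it Fano polytope} is a lattice polytope $P$ with $\0\in\inte(P)$ and primitive vertices. The cones over its faces form the fan of a toric Fano variety $X_P$. Every toric Fano variety arises in this way, and $\Vol(-K_{X_P})=\Vol(P^*)$ by \cite[Theorem~13.4.3]{CLS11}. The following description of mildness is standard (cf. \cite{Bor97}).

\begin{lem}\label{dictionary}
The variety $X_P$ is $\epsilon$-mild if and only if every lattice point $v$ with $A_P(v)<\epsilon$ lies in a smooth cone of the fan.
\end{lem}

\begin{proof}
Let $\sigma_v$ be the smallest cone containing $v$. A primitive $v$ defines a divisor with log discrepancy $A_P(v)$. Its center is the closure of the orbit of $\sigma_v$, which lies in the singular locus exactly when $\sigma_v$ is not smooth. This proves necessity.

Conversely, take a toric resolution $Y\to X_P$ with invariant prime divisors $E_i$ and primitive ray generators $u_i$. For a prime divisor $E$ over $X_P$, put $v=\sum\ord_E(E_i)u_i$. The $u_i$ which occur here span a cone of the fan of $Y$, and the generic point of the center of $E$ on $X_P$ lies in the orbit of $\sigma_v$. Since $(Y,\sum E_i)$ is log canonical, the log discrepancy of $E$ is at least $\sum\ord_E(E_i)A_P(u_i)=A_P(v)$. This proves sufficiency.
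\end{proof}

\begin{lem}\label{mild is sparse}
If $X_P$ is $\epsilon$-mild with $\epsilon>1$, then $P$ is $\epsilon$-sparse.
\end{lem}

\begin{proof}
If not, there are lattice points $w$ and $u\neq\0$ such that $a_c:=A_P(w+cu)<\epsilon$ for $c=0,\dots,3k$. By Lemma~\ref{dictionary}, these points lie in smooth cones, so $a_c\in\{0,\dots,k-1\}$. The differences $a_{c+1}-a_c$ form a nondecreasing sequence of integers. At most $k-1$ of them are negative and at most $k-1$ are positive. After changing $w$, we may thus assume that $a_0=\dots=a_k=:a$, and necessarily $a>0$.

The segment $[w,w+ku]$ lies in $aP$ and has the boundary point $w+u$ in its relative interior. So it lies in the smallest face of $aP$ containing $w+u$. The cone over this face is smooth. In terms of its generators, all coordinates of $w$ and $w+ku$ lie in $[0,k-1]$. But some coordinate of $u$ is a nonzero integer, a contradiction.
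\end{proof}

\section{Inequalities for barycentric coordinates}

Throughout this section, $P$ is an $\epsilon$-sparse lattice polytope with $\epsilon>1$. We fix affinely independent vertices $v_1,\dots,v_n$ of $P$ and numbers $\beta_1\geq\dots\geq\beta_n>0$ with $\sum\beta_i=1$ and $\sum\beta_iv_i=\0$. We also fix $j\in\{1,\dots,n-1\}$ and set
$$\sigma_j:=\beta_{j+1}+\dots+\beta_n,\qquad\delta:=\frac{\eta}{4k}.$$
For $m\in\ZZ^j$ we put $m_i=0$ when $i>j$, and define
$$t(m):=m_1+\dots+m_j,\qquad r_i(m):=t(m)\beta_i-m_i\quad(1\leq i\leq n).$$
Then $\sum_{i=1}^nr_i(m)=0$. The linear map $m\mapsto(r_1(m),\dots,r_j(m))$ has determinant $\pm(1-\beta_1-\dots-\beta_j)$. It therefore identifies $\ZZ^j$ with a lattice $\Lambda_j\subset\bR^j$ of determinant $\sigma_j$.

Both inequalities of this section come from the following restriction on the signs of the errors $r_i(m)$.

\begin{lem}\label{sign}
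Suppose that $m\in\ZZ^j\setminus\{\0\}$ satisfies $t(m)\geq0$ and $|r_i(m)|\leq\delta$ for all $i\leq j$. Then $r_i(m)<-\delta\beta_i$ for at least $k$ indices $i\leq j$.
\end{lem}

\begin{proof}
Let $I$ be the set of these indices and assume that $|I|\leq k-1$. Consider the lattice points
$$w:=\sum_{i\in I}v_i,\qquad u:=\sum_{i=1}^nr_i(m)v_i=-\sum_{i=1}^jm_iv_i.$$
The $r_i(m)$ have sum zero and do not all vanish, so $u\neq\0$ by affine independence. For $c=0,\dots,3k$ we have
$$w+cu=\sum_{i=1}^n\big(\mathbf 1_I(i)+cr_i(m)+3k\delta\beta_i\big)v_i.$$
All the coefficients are nonnegative. For $i\in I$ this holds because $3k\delta<1$. For $i\notin I$ it holds because $r_i(m)\geq-\delta\beta_i$, where we use $t(m)\geq0$ if $i>j$. The coefficients add up to $|I|+3k\delta\leq k-1+\frac34\eta<\epsilon$. So all the points $w+cu$ lie in $\inte(\epsilon P)$, a contradiction.
\end{proof}

Our first inequality is proved in the same way as the Product-Sum inequalities of Averkov \cite{Ave12} and Zou \cite{Zou24}. The new feature is that the last $k-1$ factors of the product disappear.

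\begin{thm}\label{PS1}
We have $\ \sigma_j>\delta^j\prod_{i\leq j-k+1}\beta_i$.
\end{thm}

\begin{proof}
Otherwise Theorem~\ref{minkowski}(a), applied to $\Lambda_j$, gives a nonzero $m\in\ZZ^j$ with $|r_i(m)|\leq\delta\beta_i$ for $i\leq j-k+1$, and $|r_i(m)|\leq\delta$ for the remaining indices $i\leq j$. There are at most $k-1$ remaining indices. After a change of sign we have $t(m)\geq0$, which contradicts Lemma~\ref{sign}.
\end{proof}

For the sharp asymptotics we need a delay close to $2k$. This would be immediate if Lemma~\ref{sign} applied to both $m$ and $-m$, but the condition $t(m)\geq0$ prevents that. We will apply it instead to two vectors which are symmetric about a third vector with a larger value of $t$.

\begin{thm}\label{PS2}
Let $s$ be an integer with $1\leq s\leq k$. Set $f:=2k-s$, $R:=8k^2$ and $\gamma:=\delta/(2R^3)$. Then
$$\sigma_j\geq\gamma^j\prod_{i\leq j-f}\beta_i\cdot\prod_{i\leq j}\beta_i^{2/s}.$$
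\end{thm}

\begin{proof}
Split $\{1,\dots,j\}$ into $H:=\{i\mid 1\leq i\leq j-f\}$ and its complement $F$, so that $|F|\leq f<2k$. Let
$$B:=\{m\in\ZZ^j\mid |r_i(m)|\leq\gamma\beta_i\text{ for }i\in H,\ \ |r_i(m)|\leq\gamma\text{ for }i\in F\}.$$
First note that
\begin{equation}\label{t nonzero}
t(m)\neq0\quad\text{for all }m\in B\setminus\{\0\}.
\end{equation}
Indeed, if $t(m)=0$, then Lemma~\ref{sign} applies to $m$ and to $-m$, and gives $|F|\geq2k$.

For $T\geq0$ and $i\leq j$, let $M_i(T)$ be the maximum of $\gamma\beta_i$ and of all the numbers $|r_i(m)|$ with $m\in B$ and $|t(m)|\leq T$. This is a nondecreasing function of $T$ with values in $[\gamma\beta_i,\gamma]$. For $i\in H$ it is the constant $\gamma\beta_i$.

\begin{claim}\label{shrink}
Suppose that $T=t(m^0)>0$ for some $m^0\in B$. Then $M_i(T)\geq R\,M_i(T/R^2)$ for at least $s$ indices $i\in F$.
\end{claim}

\begin{proof}[Proof of the claim]
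Let $J_0$ be the set of these indices and assume that $|J_0|\leq s-1$. Put
$$J:=\{i\in F\setminus J_0\mid M_i(T/R^2)>\gamma\beta_i\}.$$
For each $i\in J$ choose $m^i\in B$ with $|t(m^i)|\leq T/R^2$ and
$$|r_i(m^i)|=M_i(T/R^2)>M_i(T)/R.$$
Consider the vectors $m=\sum_{i\in J}c_im^i$ with $c_i\in\{0,\dots,2k-1\}$. If all coefficients other than $c_i$ are fixed, then at most one value of $c_i$ gives $|r_i(m)|<\frac12|r_i(m^i)|$. Since $|J|<2k$, we can choose the coefficients so that this happens for no $i\in J$. Then
\begin{equation}\label{dominate}
2R\,|r_i(m)|>M_i(T)\geq|r_i(m^0)|\quad\text{for all }i\in J.
\end{equation}
Set $m^\pm:=m^0\pm2Rm$. From $\sum c_i\leq4k^2=R/2$ we get $|t(2Rm)|\leq T$, so $t(m^\pm)\geq0$. In the same way,
$$|r_i(m^\pm)|\leq(1+R^2)M_i(T)\leq2R^2M_i(T)\leq\delta\quad\text{for all }i\leq j.$$
The vectors $m^\pm$ are nonzero. This follows from \eqref{dominate} if $J\neq\emptyset$, and otherwise $m^\pm=m^0$. So Lemma~\ref{sign} applies to both of them.

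We count the indices which the lemma provides. If $i\leq j$ and $i\notin J\cup J_0$, then $M_i(T)\leq R\gamma\beta_i$, so $|r_i(m^\pm)|\leq\delta\beta_i$. Such an index counts for neither vector. If $i\in J$, then $r_i(m^+)$ and $r_i(m^-)$ have opposite signs by \eqref{dominate}, so $i$ counts for at most one vector. Therefore
$$2k\leq|J|+2|J_0|\leq|F|+|J_0|\leq f+s-1=2k-1,$$
which is absurd.
\end{proof}

Apply Theorem~\ref{minkowski}(b) to $\Lambda_j$ and a box with sides $\gamma\beta_i$ for $i\in H$ and $\gamma$ for $i\in F$. We obtain a finite set $Z_0\subset\ZZ^j$ with $Z_0-Z_0\subset B$ and
\begin{equation}\label{many}
|Z_0|\geq\frac{\gamma^j}{\sigma_j}\prod_{i\in H}\beta_i.
\end{equation}
By \eqref{t nonzero}, $t$ is injective on $Z_0$. We construct subsets $Z_0\supset Z_1\supset\cdots$ as follows. Let $T_l$ be the length of the smallest interval containing $t(Z_l)$. If $T_l>0$, cut this interval into $R^2$ equal pieces, and let $Z_{l+1}$ be the part of $Z_l$ lying over a piece which contains the most values. Then $|Z_{l+1}|\geq|Z_l|/R^2$ and $T_{l+1}\leq T_l/R^2$. As the $T_l$ are integers, we reach $T_e=0$ for some $e\geq0$. Then $|Z_e|=1$, so $|Z_0|\leq R^{2e}$.

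For $l<e$, the number $T_l$ is a positive value of $t$ on $B$. So Claim~\ref{shrink} yields
$$\prod_{i\in F}M_i(T_l)\geq R^s\prod_{i\in F}M_i(T_{l+1}).$$
Since $\gamma\beta_i\leq M_i\leq\gamma$, it follows that $R^{se}\leq\prod_{i\in F}\beta_i^{-1}$. Hence $|Z_0|\leq\prod_{i\leq j}\beta_i^{-2/s}$, and \eqref{many} gives the theorem.
\end{proof}

\section{Bounding the volumes and dual volumes of sparse polytopes}

After taking logarithms, Theorems~\ref{PS1} and~\ref{PS2} become linear recursive inequalities of the following type.

\begin{lem}\label{recursion}
Let $f\geq0$ be an integer, and let $b,\kappa\geq0$ and $\mu>1$ be real numbers with $\mu^{-f}+\kappa\leq\mu-1$. Suppose that $x_1,\dots,x_n\in\bR$ satisfy
$$x_{j+1}\leq b+\sum_{i\leq j-f}x_i+\kappa\sum_{i\leq j}x_i\qquad(0\leq j<n).$$
Then $x_j\leq b\mu^{j-1}$ for all $j$.
\end{lem}

\begin{proof}
We have $\sum_{1\leq i\leq j-f}\mu^{i-1}\leq\mu^{-f}\sum_{1\leq i\leq j}\mu^{i-1}$. So by induction,
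\[
x_{j+1}\leq b+b(\mu^{-f}+\kappa)\frac{\mu^j-1}{\mu-1}\leq b\mu^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope thm}]
Take $v_i$ and $\beta_i$ as in Lemma~\ref{reduction}, and set $x_i:=\log(1/\beta_i)$. Since $n\leq d+1\leq2^d$, we have $\beta_1\geq2^{-d}$ and $\beta_{j+1}\geq2^{-d}\sigma_j$.

(a) By Theorem~\ref{PS1}, Lemma~\ref{recursion} applies with
$$f=k-1,\qquad\kappa=0,\qquad\mu=\lambda_k,\qquad b=d\log(2/\delta)=d\log(8k/\eta).$$
Thus $x_n\leq b\mu^d$. Moreover $\log(12d)\leq d\log16\leq b$. Lemma~\ref{reduction} now gives
\begin{equation}\label{final bound}
\log\max\{\Vol(P),\Vol(P^*)\}\leq d\log(12d)+dx_n\leq2db\mu^d.
\end{equation}

(b) Let $k$ be large. Set $s:=\lceil16k/\log k\rceil\leq k$, $f:=2k-s$ and $\mu:=\mu_k$. Then
$$\mu-1\geq\log\mu\geq\frac{\log k}{4k}\qquad\text{and}\qquad\frac2s\leq\frac{\log k}{8k}.$$
Furthermore $\mu^s\to e^8$ as $k\to\infty$, and $e^{-3}<\frac18$. So for large $k$,
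$$\mu^{-f}=\mu^s\,e^{-11}\,\frac{\log k}{k}\leq\frac{\log k}{8k}.$$
Hence $\mu^{-f}+2/s\leq\mu-1$. By Theorem~\ref{PS2}, Lemma~\ref{recursion} applies with $\kappa=2/s$ and $b=d\log(2/\gamma)=d\log(2^{13}k^7/\eta)$. We conclude as in \eqref{final bound}.
\end{proof}

\begin{remark}
The equation $\lambda_k^{k-1}(\lambda_k-1)=1$ implies $\lambda_k^k\leq3k$. So for fixed $\theta>0$, Theorem~\ref{polytope thm}(a), applied with $\epsilon=\lfloor\theta d\rfloor$, shows that $\log V(d,\theta d)$ is bounded by a polynomial in $d$, as it is for smooth toric Fano varieties.
\end{remark}

\section{Constructing mild Fano simplices of large volume}

Fix an integer $k\geq2$ and set $p:=2k-1$. We will verify mildness by a variant of the Reid--Tai criterion (cf. \cite[Section~2]{Kas13}).

\begin{lem}\label{criterion}
Let $w_0,\dots,w_d$ be positive integers with $w_0=w_1=1$ and sum $W$. Suppose that for every $\tau\in\bR$ with $\sum_i\{\tau w_i\}<k$, either all or none of the numbers $\tau w_i$ are integers. Then $X=\bP(w_0,\dots,w_d)$ is $k$-mild, and its Fano simplex $S$ satisfies $\Vol(-K_X)\geq\Vol(S)=W$.
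\end{lem}

\begin{proof}
We have $S=\conv(v_0,\dots,v_d)$, where $v_1,\dots,v_d$ is the standard basis of $\ZZ^d$ and $v_0=-\sum_{i\geq1}w_iv_i$. Thus $\Vol(S)=W$. Also $\Vol(-K_X)=W^d/\prod w_i\geq W$, because two of the weights are $1$.

Write a lattice point as $v=-\sum m_iv_i$ with $m_i\in\ZZ$. Set $\tau:=\max_im_i/w_i$ and $y_i:=\tau w_i-m_i$. The $y_i$ are nonnegative, one of them is zero, and $v=\sum y_iv_i$. So they are the coordinates of $v$ in a cone of the fan, and $A_S(v)=\sum y_i\geq\sum\{\tau w_i\}$. By the hypothesis, every lattice point with $A_S(v)<k$ has integral coordinates $y_i$.

Such a point lies in a cone with at most $k-1$ generators. On the half-open parallelepiped spanned by these generators we have $A_S<k$. By what we have just proved, it contains no nonzero lattice point. So the cone is smooth, and Lemma~\ref{dictionary} applies.
\end{proof}

\begin{example}\label{construction}
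Define a sequence of powers of $2$ by
$$N_i:=2^{(p+1)i}\quad(1\leq i\leq p),\qquad N_{i+p}:=N_iN_{i+p-1}\quad(i\geq1).$$
Every quotient $N_{i+1}/N_i$ is an integer not smaller than $2^{p+1}$. By induction,
\begin{equation}\label{growth}
\log N_i\geq\lambda_p^{\,i-p}\quad\text{for all }i\geq1.
\end{equation}
Fix an integer $n\geq N_p$. We construct a list $\mathcal W_n$ of positive numbers in $\frac1{N_n}\ZZ$.

\smallskip
{\it The main weights.} Set $\theta_i:=1/N_i$ for $i\leq n$ and $\theta_i:=0$ for $i>n$. Let
$$\omega_i:=\sum_{l=0}^p(-1)^l\binom pl\theta_{i+l}\qquad(1\leq i\leq n).$$
Then $|\omega_i-\theta_i|\leq2^p\theta_{i+1}\leq\theta_i/2$. Consequently
\begin{equation}\label{sizes}
\omega_i>0,\qquad\omega_n=\frac1{N_n},\qquad\sum_{i=a}^n\omega_i\leq2\theta_a<1\quad(1\leq a\leq n).
\end{equation}
Let $Q$ be a polynomial with integer coefficients and degree less than $p$. For $a+p\leq l\leq n$, the coefficient of $\theta_l$ in $\sum_{i=a}^nQ(i)\omega_i$ is a $p$-th finite difference of $Q$, which vanishes. Therefore
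\begin{equation}\label{moments}
\sum_{i=a}^nQ(i)\omega_i\in\frac1{N_{a+p-1}}\ZZ.
\end{equation}

\smallskip
{\it The auxiliary weights.} We use the superimposed code of Kautz and Singleton \cite{KS64}. Choose a prime $\pi$ with $\sqrt n\leq\pi\leq2\sqrt n$. Note that $k^2\leq\pi$, because $n\geq N_p\geq k^4$. Take $n$ distinct affine functions $\bF_\pi\to\bF_\pi$, and let $C_1,\dots,C_n$ be their graphs over a fixed subset of $\bF_\pi$ with $k^2$ elements. With $\Omega:=\bigcup C_i$, we have
$$|C_i|=k^2,\qquad|C_i\cap C_{i'}|\leq1\quad(i\neq i'),\qquad|\Omega|\leq2k^2\sqrt n.$$
Let $\mathcal A\subset(0,1)$ be the set consisting of the numbers
$$\frac1{N_p},\qquad\sum_{i=1}^n\omega_i,\qquad\text{and}\qquad\sum_{i:\,x\in C_i}\omega_i\quad(x\in\Omega).$$
Put $q:=\lceil(2p+2)\log_2n\rceil$. The list $\mathcal W_n$ consists of $\omega_1,\dots,\omega_n$ and of $2k$ copies of $2^l\alpha$ for each $\alpha\in\mathcal A$ and each $l\in\{0,\dots,q\}$. Its length is at most $n+O_k(\sqrt n\log n)$.
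\end{example}

\begin{prop}\label{key}
Let $\tau\in\bR$ satisfy $\sum_{\omega\in\mathcal W_n}\{\tau\omega\}<k$. Then either all or none of the numbers $\tau\omega$, $\omega\in\mathcal W_n$, are integers.
\end{prop}

\begin{proof}
Set $\rho:=2^{-q-1}\leq\frac12n^{-2p-2}$.

\smallskip
\textbf{Step 1.} {\it We have $\{\tau\alpha\}<\rho$ for all $\alpha\in\mathcal A$.}

Each weight $2^l\alpha$ occurs at least $2k$ times, so $\{2^l\tau\alpha\}<\frac12$ for $0\leq l\leq q$. By induction on $l$, this gives $\{2^l\tau\alpha\}=2^l\{\tau\alpha\}$. The case $l=q$ proves the assertion. In particular, taking $\alpha=1/N_p$, we can write
\begin{equation}\label{tau}
\tau=t+c,\qquad t\in N_p\ZZ,\qquad0\leq c<N_p\rho\leq n\rho.
\end{equation}

\smallskip
\textbf{Step 2.} {\it Let $y_i:=\{\tau\omega_i\}$ and $I:=\{i\mid y_i\geq\rho\}$. Then $|I|\leq k-1$, and $y_i>1-n\rho$ for all $i\in I$.}

For $x\in\Omega$ put $Y_x:=\sum_{i:\,x\in C_i}y_i$. By Step~1, $\{Y_x\}<\rho$. So $Y_x\geq1$ whenever $x\in C_i$ for some $i\in I$. Hence
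$$\Big|\bigcup_{i\in I}C_i\Big|\leq\sum_{x\in\Omega}Y_x=k^2\sum_{i=1}^ny_i<k^3.$$
Any $k+1$ of the sets $C_i$ cover at least $(k+1)k^2-\binom{k+1}2\geq k^3$ points. Therefore $|I|\leq k$.

Let $i\in I$. Since $k^2>k-1$, some $x\in C_i$ lies in no other $C_{i'}$ with $i'\in I$. For this $x$ we have $1\leq Y_x<y_i+n\rho$, as claimed. Finally, if $|I|=k$, then $k-kn\rho<\sum y_i<k$. This is impossible, since $\{\sum y_i\}<\rho$ by Step~1 and $(kn+1)\rho<1$.

\smallskip
Set $\xi_i:=y_i-1$ for $i\in I$ and $\xi_i:=y_i$ for $i\notin I$. Put $\zeta_i:=\xi_i-c\omega_i$. Then
\begin{equation}\label{errors}
\xi_i\geq0\ \text{ for }i\notin I,\qquad\zeta_i\equiv t\omega_i\pmod{\ZZ},\qquad|\zeta_i|<2n\rho.
\end{equation}

\smallskip
\textbf{Step 3.} {\it The integer $t$ is divisible by $N_n$.}

By \eqref{tau}, it is enough to show that $N_{a+p-1}\mid t$ implies $N_{a+p}\mid t$, for $1\leq a\leq n-p$. We use squares of polynomials, as in the proof that cyclic polytopes are neighborly \cite{Gal63}. For a subset $J\subset I$, let
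$$Q_J(z):=\prod_{l\in J}(z-l)^2.$$
Its degree is at most $2k-2=p-1$. It vanishes on $J$, and $1\leq Q_J(i)\leq n^{p-1}$ for all other $i\in\{1,\dots,n\}$. By \eqref{moments} and \eqref{errors}, the sum $\sum_{i\geq a}Q_J(i)\zeta_i$ is an integer of absolute value at most $2n^{p+1}\rho<1$. So it is zero, and \eqref{sizes} gives
\begin{equation}\label{small moments}
0\leq\sum_{i\geq a}Q_J(i)\xi_i=c\sum_{i\geq a}Q_J(i)\omega_i\leq2cn^{p-1}\theta_a.
\end{equation}
For $J=I$ all terms of the first sum are nonnegative, so
\begin{equation}\label{positive part}
\sum_{i\geq a,\ i\notin I}\xi_i\leq2cn^{p-1}\theta_a.
\end{equation}
This bounds $|\xi_a|$ if $a\notin I$. If $a\in I$, then \eqref{small moments} for $J=I\setminus\{a\}$, together with \eqref{positive part}, yields
$$|\xi_a|\leq Q_J(a)|\xi_a|\leq2cn^{p-1}\theta_a+n^{p-1}\cdot2cn^{p-1}\theta_a.$$
In both cases we obtain
$$|\zeta_a|\leq|\xi_a|+c\omega_a\leq6cn^{2p-2}\theta_a<\theta_a=\frac1{N_a}.$$
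On the other hand, $p$ is odd, $N_{a+p-1}\mid t$ and $N_{a+p}=N_aN_{a+p-1}$. Thus
$$\zeta_a\equiv t\omega_a\equiv-\frac t{N_{a+p}}\pmod{\ZZ},\qquad\text{where}\quad\frac t{N_{a+p}}\in\frac1{N_a}\ZZ.$$
It follows that $\zeta_a=0$, and hence $N_{a+p}\mid t$.

\smallskip
\textbf{Step 4.} By Step~3, $\tau\omega\equiv c\omega\pmod\ZZ$ for every $\omega\in\mathcal W_n$. If $c=0$, all these numbers are integers. Suppose that $c>0$. Then $0<c\omega_i<1$ for $1\leq i\leq n$. For $\alpha\in\mathcal A$ we have $0<c\alpha<1$, so $c\alpha=\{\tau\alpha\}<\rho$ by Step~1. Hence $0<2^lc\alpha<\frac12$ for $0\leq l\leq q$. So none of the numbers $\tau\omega$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simplex thm}]
Given a large $d$, choose $n=d-O_k(\sqrt d\log d)$ such that $n\geq N_p$ and $\mathcal W_n$ has at most $d$ members. Multiply all its members by $N_n$. We get a list of positive integers which contains $N_n\omega_n=1$. Append further copies of $1$ until the list has $d+1$ members, and order it so that it begins with $1,1$. By Proposition~\ref{key}, it satisfies the hypothesis of Lemma~\ref{criterion}. So it defines a $k$-mild weighted projective space $X$ with $\Vol(-K_X)\geq\Vol(S)=W$. One of the weights is $2^qN_n/N_p\geq N_n$. Hence $\log W\geq\lambda_p^{\,n-p}$ by \eqref{growth}, as required.
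\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $X_P$ be an $\epsilon$-mild toric Fano variety. Then $\Vol(-K_{X_P})=\Vol(P^*)$, and $P$ is $\epsilon$-sparse by Lemma~\ref{mild is sparse}. Theorem~\ref{polytope thm} gives $\overline g(\epsilon)\leq\lambda_k$, and also $\overline g(\epsilon)\leq\mu_k$ when $k$ is large. A $k$-mild variety is $\epsilon$-mild, so Theorem~\ref{simplex thm} gives $\underline g(\epsilon)\geq\lambda_{2k-1}$.

It remains to estimate $\lambda_{2k-1}$ from below. Let $k\geq3$, $\ell:=\log k-\log\log k$ and $\nu:=e^{\ell/(2k)}$. Since $e^y-1\leq2y$ for $0\leq y\leq1$, we have
$$\nu^{2k-2}(\nu-1)\leq e^\ell\cdot\frac\ell k=\frac{\ell}{\log k}\leq1.$$
The function $z\mapsto z^{2k-2}(z-1)$ is increasing for $z\geq1$ and takes the value $1$ at $\lambda_{2k-1}$. Hence $\lambda_{2k-1}\geq\nu$, which is the first inequality of (b).
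\end{proof}

\begin{proof}[Proof of Corollary~\ref{gorenstein}]
The discrepancies of exceptional divisors over $X$ are positive integers, so $X$ is $2$-mild. Apply Lemma~\ref{mild is sparse} and Theorem~\ref{polytope thm}(a) with $\epsilon=k=2$ and $\eta=1$.
\end{proof}

\end{document}
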